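\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\cb}{\mathcal B}
\newcommand{\crec}{\mathcal R}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The strong $B_p$ theorem without covering lemmas]
{The $B_p$ theorem for the strong maximal function without covering lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Liu and Luque on two weight
inequalities for the strong maximal function under an Orlicz bump condition.
No family of rectangles is selected. Sufficiency follows from Chebyshev's
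inequality and the weak type $(1,1)$ inequality on the line, and necessity from
one explicit pair of weights. The weighted step also applies to multilinear
maximal functions over arbitrary bases of open sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$. The pairs of weights $(u,v)$ such that the Hardy--Littlewood
maximal operator maps $L^p(v^p)$ into $L^p(u^p)$ are described by the testing
condition of Sawyer \cite{S}. Sufficient conditions that are easier to verify
come from enlarging the averages in the two weight $A_p$ condition. Neugebauer
\cite{N} did this by raising both exponents. P\'erez \cite{P95} showed that only
the average of $v^{-1}$ has to be enlarged, and found exactly which Orlicz norms
will do.

We recall the notation. Write $\av fR=|R|^{-1}\int_Rf$ and $w(E)=\int_Ew$. For a
Young function $\Phi$ (see Section \ref{s2}), set
\[
\|f\|_{\Phi,R}:=\inf\{t>0:\av{\Phi(|f|/t)}R\le1\},\qquad
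\bar\Phi(t):=\sup_{r>0}\{rt-\Phi(r)\}.
\]
P\'erez's condition is that $\av{u^p}Q^{1/p}\|v^{-1}\|_{\Phi,Q}$ be bounded over
all cubes $Q$, with $\bar\Phi\in B_p$, meaning that
$\int_1^\infty\bar\Phi(t)t^{-p-1}\,dt<\infty$.

This paper concerns the strong maximal function
\[
M_\crec f(x):=\sup_{R\in\crec,\ R\ni x}\av{|f|}R,
\]
where $\crec$ consists of the products of $n$ bounded open intervals. Here the
bump theorems carry an additional hypothesis, which goes back to Jawerth
\cite{J}. A weight $w$ satisfies \emph{condition $(A)$} if there are
$0<\lambda<1$ and $0<c<\infty$ such that
\begin{equation}\tag{$A$}
w(\{M_\crec\chi_E>\lambda\})\le c\,w(E)
\quad\text{for every measurable }E\subset\rn.
\end{equation}
Under this hypothesis P\'erez \cite{P93} treated power bumps. Liu and Luque
\cite{LL} then settled the case of Orlicz bumps, by means of the following
class.

\begin{definition}
Let $\Phi_n(t):=t[\log(e+t)]^{n-1}$. We write $\Psi\in B_p^*$ if, for some
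$t_0>0$,
\begin{equation}\label{Bp}
\int_{t_0}^\infty\frac{\Phi_n(\Psi(t))}{t^p}\,\frac{dt}t<\infty.
\end{equation}
\end{definition}

Our purpose is to give a simple proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.2]{LL}}]\label{main}
Let $1<p<\infty$ and let $\Phi$ be a Young function. Consider pairs of weights
$(u,v)$ for which there is $0<K<\infty$ with
\begin{equation}\label{bump}
\av{u^p}R^{1/p}\,\|v^{-1}\|_{\Phi,R}\le K\quad\text{for all }R\in\crec.
\end{equation}
\begin{itemize}
\item[(i)] If $\bar\Phi\in B_p^*$, the pair $(u,v)$ satisfies \eqref{bump}, and
$u^p$ satisfies $(A)$, then
\[
\int_{\rn}(uM_\crec f)^p\,dx\le C\int_{\rn}(vf)^p\,dx
\]
for all $f\ge0$, with $C$ independent of $f$.
\item[(ii)] If $M_\crec$ maps $L^p(v^p)$ into $L^p(u^p)$ for every pair
satisfying \eqref{bump}, then $\bar\Phi\in B_p^*$.
\end{itemize}
\end{theorem}

Like \cite{LL}, we follow the plan of \cite{P95}: H\"older's inequality reduces
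(i) to an unweighted bound for an Orlicz maximal operator. In \cite{LL} each of
the two steps needs its own covering argument. For the reduction, the level sets
are approximated by finite unions of rectangles, the levels are split into
residue classes, a scattered subfamily is extracted from each class by a lemma of
Jawerth, and an error term is absorbed. This method comes from \cite{J} and
\cite{GLPT}, and it is used again in the later work \cite{DM}. For the unweighted
bound, the tool is the exponential covering lemma of C\'ordoba and Fefferman
\cite{CF}.

Both covering arguments can be omitted. The main point is that the set to which
$(A)$ is applied need not be a union of rectangles. We apply it to a level set of
the quotient of a maximal function by the weight. By Chebyshev's inequality, this
set fills more than the fraction $\lambda$ of \emph{every} rectangle on which $f$
has a large average, so overlaps play no role. For the unweighted bound we
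iterate a one-dimensional inequality. The resulting constant is an integral over
$(1,\infty)^n$, and the same integral appears when $M_\crec$ is tested on one
explicit pair of weights. This gives (ii). The pair also satisfies $(A)$, so the
argument yields the exact converse of (i), which is slightly more than (ii)
asserts; see Remark \ref{converse}.

Several ingredients have earlier sources. Iteration over the coordinates is the
method of Jessen, Marcinkiewicz and Zygmund \cite{JMZ}; see also \cite{Fa} and
\cite{Ba}. The integral just mentioned, and the use of a unit cube as a test,
occur in the necessity argument of \cite{LL}. For dyadic cubes and $A_\infty$
weights, our Theorem \ref{transfer} is a case of the known comparison between a
weight and its averages in Triebel--Lizorkin sequence spaces \cite{FR,BHYY}. In
that subject, passing to a large subset of each cube is a standard device
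\cite{FJ}. Our use of $(A)$ amounts to a weighted bound for a median maximal
operator, of the kind studied for cubes in \cite{MO}. What we add is the
observation that these ideas replace the selection argument, for any basis and
under $(A)$ alone. Hagelstein, Luque and Parissis \cite{HLP} proved that $(A)$ is
equivalent to the $A_\infty$ condition for rectangles, but we do not need this.
The only result on maximal functions that we quote is the weak type $(1,1)$
inequality on $\mathbb R$.

Section \ref{s2} contains the facts about Young functions and the unweighted
bound. In Section \ref{s3} we state the weighted estimate for a general basis and
deduce Theorem \ref{main}. That estimate is proved in Section \ref{s4}.

\section{The $B_p^*$ condition and the Orlicz maximal operator}\label{s2}

A \emph{Young function} is a continuous, convex, strictly increasing function
$\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. Integrating the inequality
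$rt\le\Phi(r)+\bar\Phi(t)$ gives H\"older's inequality
\begin{equation}\label{holder}
\av{|gh|}R\le2\,\|g\|_{\bar\Phi,R}\,\|h\|_{\Phi,R}.
\end{equation}
The function $\bar\Phi$ is convex and non-decreasing, with $\bar\Phi(0)=0$. It
may vanish near $0$ or take the value $\infty$, and we allow both.

In this section $\Psi$ stands for either $\Phi$ or $\bar\Phi$. For $s>0$ there is
a number $\Psi^{-1}(s)\in(0,\infty)$ such that
\begin{equation}\label{inv}
\Psi(t)>s\iff t>\Psi^{-1}(s).
\end{equation}
For $\Phi$ this is the usual inverse. For $\bar\Phi$ the definition gives
\begin{equation}\label{dual}
\bar\Phi^{-1}(s)=\inf_{r>0}\Big(\frac sr+\frac{\Phi(r)}r\Big)
\ge\frac s{\Phi^{-1}(s)}.
\end{equation}
To see the inequality, keep the first summand if $r\le\Phi^{-1}(s)$. Otherwise
keep the second, which is non-decreasing in $r$.

Both halves of Theorem \ref{main} will be expressed through the quantity
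\[
\beta_p(\Psi):=\int_{(1,\infty)^n}\frac{dy}{\Psi^{-1}(y_1\cdots y_n)^p}.
\]

\begin{lemma}\label{beta}
We have $\Psi\in B_p^*$ if and only if $\beta_p(\Psi)<\infty$.
\end{lemma}

\begin{proof}
Let $V(T)$ be the volume of $\{y\in(1,\infty)^n:y_1\cdots y_n<T\}$. It vanishes
for $T\le1$. For $T>1$ the substitution $y_i=e^{z_i}$ gives
\[
V(T)=\int_0^{\log T}\frac{e^rr^{n-1}}{(n-1)!}\,dr,
\]
so $V(T)$ is comparable to $\Phi_n(T)$ for $2\le T\le\infty$. Since
$a^{-p}=p\int_a^\infty t^{-p-1}\,dt$, Tonelli's theorem and \eqref{inv} give
\[
\beta_p(\Psi)=p\int_{\Psi^{-1}(1)}^\infty\frac{V(\Psi(t))}{t^p}\,\frac{dt}t.
\]
The integrand is bounded for $t\le\Psi^{-1}(2)$, and comparable to that of
\eqref{Bp} for larger $t$. As $\Psi$ is non-decreasing, the convergence of
\eqref{Bp} does not depend on $t_0$.
\end{proof}

Define $M_\Psi^\crec g(x):=\sup_{R\in\crec,\,R\ni x}\|g\|_{\Psi,R}$. The next
result is a quantitative form of the implication (i)$\Rightarrow$(ii) in
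\cite[Theorem 2.1]{LL}.

\begin{theorem}\label{orlicz}
If $1<p<\infty$ and $\Psi\in B_p^*$, then for all $g\ge0$,
\[
\int_{\rn}(M_\Psi^\crec g)^p\,dx\le2^{n(p+1)}\beta_p(\Psi)\int_{\rn}g^p\,dx.
\]
\end{theorem}

\begin{proof}
The uncentered maximal operator $M$ on $\mathbb R$ satisfies the classical
inequality $|\{M\varphi>s\}|\le\frac2s\int|\varphi|$. Let $M_i$ denote $M$ acting
in the $i$th variable, and let $h\ge0$ be a Borel function on $\rn$. Since
$M_ih\le s+M_i((h-s)_+)$, Fubini's theorem gives
\[
|\{M_ih>2s\}|\le\frac2s\int_{\rn}(h-s)_+\,dx=2\int_1^\infty|\{h>sy\}|\,dy.
\]
Apply this $n$ times and use $M_\crec h\le M_1\cdots M_nh$ to obtain
\begin{equation}\label{iter}
|\{M_\crec h>2^n\}|\le2^n\int_{(1,\infty)^n}|\{h>y_1\cdots y_n\}|\,dy.
\end{equation}

We may assume that $g$ is Borel. Fix $t>0$ and take $h=\Psi(g/t)$. If
$\|g\|_{\Psi,R}>2^nt$, then by convexity
$\av hR\ge2^n\av{\Psi(g/(2^nt))}R>2^n$. Hence \eqref{iter} and \eqref{inv} give
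\[
|\{M_\Psi^\crec g>2^nt\}|
\le2^n\int_{(1,\infty)^n}|\{g>t\,\Psi^{-1}(y_1\cdots y_n)\}|\,dy.
\]
Multiply by $pt^{p-1}$ and integrate over $t>0$. The left side becomes
$2^{-np}\int(M_\Psi^\crec g)^p$, and the right side becomes
$2^n\beta_p(\Psi)\int g^p$.
\end{proof}

\section{Weighted estimates for general bases and proof of
Theorem \ref{main}}\label{s3}

A \emph{basis} $\cb$ is a family of open subsets of $\rn$ of positive finite
measure. A \emph{weight} for $\cb$ is a measurable $w:\rn\to[0,\infty)$ with
$w(B)<\infty$ for all $B\in\cb$. The operators $M_\cb$ and $M_\Psi^\cb$, and the
conditions $(A)$ and \eqref{bump}, are defined with $\cb$ in place of $\crec$.
An empty supremum is $0$, and $0\cdot\infty=0$.

Under $(A)$, a weight can be moved inside a supremum if it is replaced there by
its averages.

\begin{theorem}\label{transfer}
Let $w$ be a weight for $\cb$ that satisfies $(A)$ with constants $\lambda$ and
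$c$. For any numbers $a_B\in[0,\infty]$, $B\in\cb$,
\[
\int_{\rn}\Big(\sup_{B\ni x}a_B\Big)\,w(x)\,dx
\le\frac c{1-\lambda}\int_{\rn}\sup_{B\ni x}\big(a_B\av wB\big)\,dx.
\]
\end{theorem}

\begin{corollary}\label{reduce}
If $(u,v)$ satisfies \eqref{bump} and $u^p$ satisfies $(A)$, both for the basis
$\cb$, then for all $f\ge0$,
\[
\int_{\rn}(uM_\cb f)^p\,dx
\le\frac{c\,(2K)^p}{1-\lambda}\int_{\rn}\big(M_{\bar\Phi}^\cb(fv)\big)^p\,dx.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{transfer} with $w=u^p$ and $a_B=\av fB^p$. It is enough to
check that
\[
\av fB\,\av{u^p}B^{1/p}\le2K\,\|fv\|_{\bar\Phi,B}.
\]
This is trivial if $\av{u^p}B=0$. Otherwise \eqref{bump} forces $v>0$ almost
everywhere on $B$. Then $f=(fv)v^{-1}$ there, and the inequality follows from
\eqref{holder} and \eqref{bump}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Corollary \ref{reduce} with $\cb=\crec$ and Theorem
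\ref{orlicz} with $\Psi=\bar\Phi$. The constant is
\[
C=\frac c{1-\lambda}\,(2K)^p\,2^{n(p+1)}\beta_p(\bar\Phi).
\]

For (ii), let $\rho(x):=\prod_{i=1}^n(1+|x_i|)$ and consider the positive
continuous weights
\begin{equation}\label{pair}
u:=\Phi^{-1}(\rho),\qquad v:=2^n\rho^2.
\end{equation}
If $(a,b)$ is an interval with $|a|\le b$, then
\[
\frac1{b-a}\int_a^b\frac{dx}{(1+|x|)^2}\le\frac2{1+b}.
\]
Indeed, the left side equals $\frac1{(1+a)(1+b)}$ if $a\ge0$, and it is at most
$\frac2b\int_0^b(1+x)^{-2}\,dx$ if $a<0$. Fix $R\in\crec$ and let
$P:=\sup_R\rho$. Multiplying these estimates over the sides of $R$, reflected if
necessary, we get $\av{v^{-1}}R\le1/P$. Since $v^{-1}\le1$, convexity gives
\[
\av{\Phi(\Phi^{-1}(P)\,v^{-1})}R\le P\,\av{v^{-1}}R\le1.
\]
Thus $\|v^{-1}\|_{\Phi,R}\le1/\Phi^{-1}(P)=1/\sup_Ru$, and \eqref{bump} holds
with $K=1$.

The function $f=\chi_{(-1,0)^n}$ belongs to $L^p(v^p)$, so
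$M_\crec f\in L^p(u^p)$ by hypothesis. For $x\in(0,\infty)^n$, averaging over
$\prod_i(-1,x_i+\varepsilon)$ and letting $\varepsilon\to0$ shows that
$M_\crec f(x)\ge1/\rho(x)$. By \eqref{dual} and the substitution $y_i=1+x_i$,
\[
\beta_p(\bar\Phi)
\le\int_{(0,\infty)^n}\Big(\frac{\Phi^{-1}(\rho)}\rho\Big)^p\,dx
\le\int_{\rn}(uM_\crec f)^p\,dx<\infty.
\]
By Lemma \ref{beta}, $\bar\Phi\in B_p^*$.
\end{proof}

\begin{remark}\label{converse}
For $u$ as in \eqref{pair}, the weight $w=u^p$ satisfies $(A)$. Hence (ii)
remains true if its hypothesis is imposed only on pairs for which $u^p$ satisfies
$(A)$.

To see this, let $\varepsilon=1/(16n)$. If $I$ is an interval and
$m=\sup_I|x|$, then the set $\{x\in I:|x|<\varepsilon m\}$ has measure at most
$4\varepsilon|I|$, because it is empty unless $|I|\ge m/2$. So
$\rho\ge\varepsilon^n\sup_R\rho$ on at least three quarters of any $R\in\crec$.
Since $\Phi^{-1}$ is concave, $w\ge\delta\sup_Rw$ on the same set, where
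$\delta=\varepsilon^{np}$. Consequently, for $s>0$,
\[
\{M_\crec\chi_E>1/2\}\cap\{w>s\}
\subset\{M_\crec\chi_{E\cap\{w>\delta s\}}>1/4\}.
\]
By Theorem \ref{orlicz} with $\Psi(t)=t$ and exponent $2$, the last set has
measure at most $C_n|E\cap\{w>\delta s\}|$. Integration in $s$ gives
$w(\{M_\crec\chi_E>1/2\})\le C_n\delta^{-1}w(E)$.
\end{remark}

\section{Proof of the estimate for general bases}\label{s4}

\begin{proof}[Proof of Theorem \ref{transfer}]
The functions $F(x):=\sup_{B\ni x}a_B$ and $G(x):=\sup_{B\ni x}a_B\av wB$ are
lower semicontinuous, hence measurable. For $t>0$ let
\[
E_t:=\{x\in\rn:(1-\lambda)\,t\,w(x)\le G(x)\}.
\]
Suppose that $a_B>t$. Then $G\ge t\av wB$ on $B$, so $w>\av wB/(1-\lambda)$ on
$B\setminus E_t$. It follows that
\[
|B\setminus E_t|<(1-\lambda)|B|,
\]
since otherwise the integral of $w$ over $B\setminus E_t$ would exceed $w(B)$.
Therefore $M_\cb\chi_{E_t}>\lambda$ on $B$. The union of these sets $B$ is
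$\{F>t\}$, so $(A)$ gives $w(\{F>t\})\le c\,w(E_t)$. Integrating in $t$, we
obtain
\[
\int_{\rn}Fw\,dx\le c\int_0^\infty w(E_t)\,dt
=c\int_{\{w>0\}}\frac G{(1-\lambda)w}\,w\,dx
\le\frac c{1-\lambda}\int_{\rn}G\,dx.\qedhere
\]
\end{proof}

\begin{remark}
The selection argument of \cite{LL} is used there for two further results. Both
follow from other choices of $a_B$.

First, let $0<p<\infty$, let $u^p$ satisfy $(A)$, and suppose that
$\av{u^p}B^{1/p}\prod_{j=1}^m\|v_j^{-1}\|_{\Psi_j,B}\le K$ for all $B\in\cb$,
where the $v_j$ are weights and the $\Psi_j$ are Young functions. Take
$a_B=\prod_j\av{|f_j|}B^p$ and apply \eqref{holder} to each factor, as in
Corollary \ref{reduce}. This gives
\[
\int_{\rn}\sup_{B\ni x}\prod_{j=1}^m\av{|f_j|}B^p\;u(x)^p\,dx
\le\frac{c\,(2^mK)^p}{1-\lambda}
\int_{\rn}\sup_{B\ni x}\prod_{j=1}^m\|f_jv_j\|_{\bar\Psi_j,B}^p\,dx,
\]
which contains the multilinear theorem \cite[Theorem 3.1]{LL}.

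Second, let $1<p<\infty$ and $\Psi\in B_p^*$, let $w$ satisfy $(A)$ for $\crec$,
and take $a_R=\|f\|_{\Psi,R}^p$. Since $\av wR\le M_\crec w$ on $R$, we have
$a_R\av wR\le\|f(M_\crec w)^{1/p}\|_{\Psi,R}^p$. Theorems \ref{transfer} and
\ref{orlicz} then give the Fefferman--Stein inequality of
\cite[Theorem 2.1(iv)]{LL}:
\[
\int_{\rn}(M_\Psi^\crec f)^p\,w\,dx
\le\frac c{1-\lambda}\,2^{n(p+1)}\beta_p(\Psi)\int_{\rn}|f|^p\,M_\crec w\,dx.
\]
\end{remark}

\end{document}
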